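\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

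\title[Zeros of Transition Densities]{A short proof of the
Herzog--Mattingly criterion for positivity of transition densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Herzog and Mattingly
\cite{HM} for strict positivity of the transition density of a
diffusion with polynomial drift and degenerate additive noise.  The
proof looks at normal vectors to the set where the density vanishes in
space-time.  Each normal produces polynomials that are bounded below,
and the signs of their leading coefficients give the criterion.  Once
the density is known to be smooth, only It\^o's formula, Gronwall's
inequality and basic properties of Brownian motion are needed.  Neither
Malliavin calculus nor any theorem of control theory is used.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this note is to prove by elementary means the main theorem
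of Herzog and Mattingly \cite{HM}.  That theorem concerns a stochastic
differential equation (SDE) on $\RR^d$ with polynomial drift and
additive noise.  From commutators of the coefficients one builds a cone
$\mcC$ of constant vector fields.  If $\mcC$ has full dimension, then the
transition density is positive, at small times, in directions interior
to $\mcC$.  A suitably placed equilibrium point extends this to all
times.

The proof in \cite{HM} has three stages.  First, the saturation method
of Jurdjevic and Kupka \cite{JK85}, through the convexification and
normalizer theorems of \cite{Jur97}, shows that a control system can
approximately follow each direction in $\mcC$.  Next, an accessibility
theorem from \cite{Jur97} makes the control exact.  Finally, the control
is chosen to have an invertible Malliavin matrix, so that a localized
form of the theorem of Ben Arous and L\'eandre \cite{BAL} applies.  The
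later work \cite{GHM}, set in infinite dimensions, also combines
saturation with Malliavin calculus.  The shortest earlier route we know
is sketched in \cite[Remark 4.28]{HM}.  It replaces Malliavin calculus
by a Feynman--Kac formula and the support theorem for the time-reversed
process, but one must still solve the control problem to identify the
support.

Here no control problem is solved.  We study the closed set $Z$ of
space-time points at which the density vanishes.  At any normal vector
to $Z$, the drift satisfies a linear inequality.  Linear inequalities
can be added and passed to limits at no cost, so they transfer from the
drift to all of $\mcC$ without any approximation of trajectories.  It
follows that $Z$ is invariant under translation by $-\mcC$.  This is a
statement about every point of $Z$, so no passage from approximate to
exact is required, and the theorem follows in a few lines.  The
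invariance holds at each fixed time, which gives slightly more than is
stated in \cite{HM}.

Several of the ingredients are borrowed.  Extracting a leading
coefficient by a large translation, with the resulting distinction
between odd and even degree, is the idea of Jurdjevic and Kupka
\cite{JK85}.  Testing the zero set of a nonnegative solution against its
normals is the method of Bony \cite{Bony}.  Lemma \ref{lem:zeros} is a
case of the strong maximum principle of Stroock and Varadhan \cite{SV},
and our proof of it carries out the remark of \cite{HM} just mentioned.
Lemma \ref{lem:normal} is the constant-field case of the Bony--Brezis
invariance theorem \cite{Bony, Brezis}, proved by the nearest-point
argument of nonsmooth analysis \cite{CLSW}; that theorem has also been
used to study cones arising from Lie semigroups \cite{Lawson}.  Both
lemmas are proved in full below.  What we add is the observation that
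the odd-even argument can be run directly on the normals to $Z$, where
it does the work of the control theory.

The note is organized as follows.  Section \ref{sec:main} fixes notation
and states the results.  Section \ref{sec:examples} gives three short
examples, the last of which explains how one definition in \cite{HM} has
to be read.  The proofs occupy Section \ref{sec:proof} and the Appendix
and do not depend on the examples.  Numbered references to \cite{HM} are
to its arXiv version of July 2014.

\section{Notation, Terminology and Main Results}
\label{sec:main}

Consider the equation
\begin{equation}\label{eqn:sde}
dx_t = X_0(x_t)\,dt + \sum_{j=1}^r X_j\,dW^j_t
\end{equation}
on $\RR^d$, in which $X_0$ is a polynomial vector field, $X_1,\ldots,X_r$
are constant vector fields, and $W^1,\ldots,W^r$ are independent
standard Brownian motions.  We do not distinguish a constant vector
field from its value.  Write $B_n=\{w\in\RR^d : |w|<n\}$, let $\tau_n$ be
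the exit time of $x_t$ from $B_n$, and put
\[
\mcG_0=\spn\{X_1,\ldots,X_r\}, \qquad \mcG=\{X_0+V : V\in\mcG_0\}.
\]
A point at which some member of $\mcG$ vanishes is an \emph{equilibrium
point} of $\mcG$.

Let $V$ be a constant vector field and $Y\neq 0$ a polynomial vector
field.  The commutator $\ad V(Y)=[V,Y]$ is the derivative of $Y$ in the
direction $V$, so Taylor's formula reads
\begin{equation}\label{eqn:taylor}
Y(w+\lambda V)=\sum_{i=0}^{n(V,Y)}\frac{\lambda^i}{i!}\,\ad^iV(Y)(w),
\qquad w\in\RR^d,\ \lambda\in\RR.
\end{equation}
Here the \emph{relative degree} $n(V,Y)$ is the largest $i\geq0$ for
which $\ad^iV(Y)$ is not identically zero.  The field $Y=0$ is assigned
no degree.

Define
\begin{align*}
\mcG_1^\od&=\mcG_0\cup\{\ad^{n(V,X_0)}V(X_0) : V\in\mcG_0,\ n(V,X_0)\text{ odd}\},\\
\mcG_1^\ev&=\{\ad^{n(V,X_0)}V(X_0) : V\in\mcG_0,\ n(V,X_0)\text{ even}\},
\end{align*}
and then, for $j\geq1$,
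\begin{align*}
\mcG_j&=\spn(\mcG_j^\od)+\cone(\mcG_j^\ev),\\
\mcG_{j+1}^\od&=\mcG_j^\od\cup\{\ad^{n(V,Y)}V(Y) : V\in\mcG_j^\od
 \text{ constant},\ Y\in\mcG_j,\ n(V,Y)\text{ odd}\},\\
\mcG_{j+1}^\ev&=\mcG_j^\ev\cup\{\ad^{n(V,Y)}V(Y) : V\in\mcG_j^\od
 \text{ constant},\ Y\in\mcG_j,\ n(V,Y)\text{ even}\},
\end{align*}
where $\cone$ denotes finite linear combinations with nonnegative
coefficients.  Let $\mcC^\od$ and $\mcC^\ev$ consist of the constant
members of $\bigcup_j\mcG_j^\od$ and $\bigcup_j\mcG_j^\ev$ respectively,
and set
\[
\mcC=\spn(\mcC^\od)+\cone(\mcC^\ev).
\]
When $X_0$ is itself constant we take $\mcC^\ev=\emptyset$, so that
$\mcC=\mcG_0$.

\begin{remark}
This is the cone of \cite{HM}, with two conventions made explicit.
First, \cite[Section 2]{HM} introduces the relative degree by looking at
\eqref{eqn:taylor} only for $w=0$, whereas the proof of
\cite[Lemma 4.6]{HM} uses it for all $w$, as we do.  The second reading
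is the necessary one; see Example \ref{ex:degree}.  Second, we count $0$
as an even degree, which can only enlarge $\mcC$.  The convention for
constant $X_0$ then loses nothing, because in that case $x_t$ lies in
$x_0+tX_0+\mcG_0$ and has no density unless $\mcG_0=\RR^d$.
\end{remark}

\begin{remark}\label{rem:density}
Assume that $\mcC$ is $d$-dimensional, meaning that it spans $\RR^d$.
Let $\mcI$ be the ideal generated by $X_1,\ldots,X_r$ in the Lie algebra
generated by $X_0,\ldots,X_r$.  Then $\mcC\subset\mcI$.  This is clear for
constant $X_0$.  Otherwise, by induction, each member of $\mcG_j$ equals
$aX_0+U$ with $a\geq 0$ and $U\in\mcI$ of smaller total degree than
$X_0$, and it can be constant only if $a=0$.

Thus $\mcI$ spans $\RR^d$ at every point.  Under this condition,
H\"ormander's theorem \cite{Hor67, IK} provides nonnegative functions
$p^n_t(x,z)$, smooth on $(0,\infty)\times B_n\times B_n$, such that
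\[
\PP_x\{x_t\in A,\ t<\tau_n\}=\int_A p^n_t(x,z)\,dz
\]
for $x\in B_n$ and Borel $A\subset B_n$.  These are the densities that
appear in the statement of the theorem in \cite{HM}.  As functions of
$(t,z)$ they solve the forward equation
\begin{equation}\label{eqn:forward}
\partial_t p=\tfrac12\sum_{j=1}^rX_j^2p-X_0p-(\dv X_0)\,p,
\end{equation}
where vector fields act as derivations.  We put $p^n_t(x,z)=0$ unless
$x,z\in B_n$.  Since $\tau_n\leq\tau_{n+1}$, continuity gives
$p^n\leq p^{n+1}$ everywhere.
\end{remark}

The main result is \cite[Theorem 2.5]{HM}, with part (a) slightly
strengthened.

\begin{theorem}\label{thm:main}
Let $\mcC$ be $d$-dimensional, and let $y_1,\ldots,y_k\in\mcC^\od$ and
$y_{k+1},\ldots,y_d\in\mcC^\ev$ together form a basis of $\RR^d$.  Put
\[
\mcD(x)=\Big\{x+\sum_{i=1}^k\alpha_iy_i+\sum_{j=k+1}^d\lambda_jy_j :
\alpha_i\in\RR,\ \lambda_j>0\Big\},
\]
and let $x\in\RR^d$ and $z\in\mcD(x)$.
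\begin{enumerate}[(a)]
\item For every sufficiently small $t>0$ there is $N\in\NN$ with
$p^n_t(x,z)>0$ for all $n\geq N$.  In particular, every interval $(0,T)$
contains such a $t$.
\item Suppose that $y\in\mcD(x)$ and $z\in\mcD(y)$ for some equilibrium
point $y$ of $\mcG$.  Then for every $T>0$ there is $N\in\NN$ with
$p^n_t(x,z)>0$ for all $t\geq T$ and all $n\geq N$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $x_t$ does not explode, its smooth transition density satisfies
$p_t\geq p^n_t$, so both conclusions hold for $p_t$.
\end{remark}

For completeness we also deduce the companion result
\cite[Theorem 2.9]{HM}.

\begin{theorem}\label{thm:inv}
Let $\mcC$ be $d$-dimensional and assume that $x_t$ does not explode.
Then \eqref{eqn:sde} has at most one invariant probability measure.  Any
such measure $\mu$ has a smooth density $m$, and $m>0$ on $\mcD(x)$ for
every $x\in\supp\mu$.
\end{theorem}

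\section{Examples}
\label{sec:examples}

The following examples illustrate the conclusions and the hypotheses.
Coordinates are written $w=(w_1,\ldots,w_d)$, and
$\partial_i=\partial/\partial w_i$.

\begin{example}
The planar model of inertial particles treated in \cite[Section 3]{HM}
has $X_1=\epsilon\,\partial_2$ with $\epsilon>0$, and
\[
X_0=(a_1w_1-\alpha_1w_1^2+w_2^2)\,\partial_1+(a_2w_2-\alpha_2w_1w_2)\,\partial_2.
\]
Since $\ad^2X_1(X_0)=2\epsilon^2\partial_1$, the cone $\mcC$ contains
$[0,\infty)\times\RR$.  Fix $x$ and $t>0$.  The set of $z$ for which
$p^n_t(x,z)>0$ for some $n$ is open, and by Lemma \ref{lem:key} below it
is stable under adding members of $\mcC$.  It is therefore exactly of the
form $(c,\infty)\times\RR$, with $c=c(t,x)\in[-\infty,\infty]$.
\end{example}

\begin{example}
On $\RR^2$ let $X_1=\partial_1$ and $X_0=(1+w_1^2)\,\partial_2$, so that
$\mcD(0)=\{z_2>0\}$.  Started at the origin, the process has second
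coordinate at least $t$ at time $t$.  Hence $p^n_t(0,z)=0$ for $t>z_2$,
and the equilibrium point in Theorem \ref{thm:main}~(b) cannot be
omitted.
\end{example}

\begin{example}\label{ex:degree}
On $\RR^3$ let $X_1=\partial_1$, $X_2=\partial_2$ and $X_0=f\,\partial_3$,
where
\[
f(w)=w_1+w_1w_2+w_3(1+w_1^2+w_2^2).
\]
Suppose relative degrees were computed only on lines through the origin.
Then $X_0$ would have degree $1$ relative to $X_1$, and
$[X_1,X_0]=(1+w_2+2w_1w_3)\,\partial_3$ would have degree $1$ relative
to $X_2$.  This would put $\partial_3$ in $\mcC^\od$ and give
$\mcD(x)=\RR^3$.  But for $w_3\geq1$,
\[
2f(w)\geq(1+w_1)^2+(w_1+w_2)^2+w_2^2+1>0.
\]
So the process started at $x=(0,0,1)$ never enters $\{w_3<1\}$, and
$p^n_t(x,0)=0$ for all $t$ and $n$.  The relative degree must therefore
be understood as in \eqref{eqn:taylor}.
\end{example}

\section{Proof of Main Results}
\label{sec:proof}

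Throughout this section $\mcC$ is $d$-dimensional.  Our starting point is
that zeros of the density travel backwards in time along each vector
field in $\mcG$.

\begin{lemma}\label{lem:zeros}
Let $x\in B_n$, $0<s<t$ and $u\in\RR^r$, and let $\gamma:[0,s]\to B_n$
solve
\begin{equation}\label{eqn:ode}
\dot\gamma=-X_0(\gamma)-\sum_{j=1}^ru_jX_j.
\end{equation}
If $p^n_t(x,\gamma(0))=0$, then $p^n_{t-s}(x,\gamma(s))=0$.
\end{lemma}

The proof is a short application of It\^o's formula and is given in the
Appendix.  In Section \ref{sec:normals} we pass from the fields in $\mcG$
to those in $\mcC$, and in Section \ref{sec:positivity} we read off the
theorems.

\subsection{Normals to the Zero Set}
\label{sec:normals}

Fix $x\in\RR^d$ and define
\[
Z=\RR^{1+d}\setminus\{(t,w) : t>0\text{ and }p^n_t(x,w)>0\text{ for some }n\}.
\]
This set is closed and contains the half-space $\{t\leq0\}$.  We will
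prove:

\begin{lemma}\label{lem:key}
If $(t,w)\in Z$ and $V\in\mcC$, then $(t,w-V)\in Z$.
\end{lemma}

To see why this should hold, picture a ball touching $Z$ from outside.
By Lemma \ref{lem:zeros}, the backward drift at the point of contact
cannot point into the ball.  If $Z$ is already known to be invariant in
the directions $\pm V$, we can slide the ball along a whole line, and
this constraint becomes a lower bound for a polynomial on $\RR$.  Such a
polynomial is constant, or has even degree and positive leading
coefficient.  This is the odd-even rule in the definition of $\mcC$.

To make this precise, call $\nu\in\RR^{1+d}$ a \emph{normal} to $Z$ at
$b\in Z$ if $b$ is a point of $Z$ nearest to $b+\nu$.  The zero vector is
allowed.  The next lemma uses only that $Z$ is closed and nonempty.

\begin{lemma}\label{lem:normal}
Let $e\in\RR^{1+d}$.  If $\ip{\nu,e}\geq0$ for every normal $\nu$ to $Z$,
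then $Z-e\subset Z$.
\end{lemma}

\begin{proof}
Given any $a\in\RR^{1+d}$, let $b$ be a point of $Z$ nearest to $a$.  Then
$\nu=a-b$ is a normal, so for $h>0$
\[
\dist(a-he,Z)^2\leq|\nu-he|^2\leq\dist(a,Z)^2+h^2|e|^2.
\]
Starting from $a\in Z$ and taking $\ell$ steps with $h=1/\ell$, we get
$\dist(a-e,Z)^2\leq|e|^2/\ell$.  Now let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write normals as $\nu=(\theta,\xi)\in\RR\times\RR^d$.  By Lemma
\ref{lem:normal}, it is enough to show that $\ip{\xi,V}\geq0$ for every
normal and every $V\in\mcC$.

Let $\nu$ be a normal at $b=(t,w)$, let $u\in\RR^r$, and let $\gamma$
solve \eqref{eqn:ode} with $\gamma(0)=w$.  The curve
$b(s)=(t-s,\gamma(s))$ lies in $Z$ for small $s\geq0$.  This is trivial if
$t\leq0$, and otherwise follows from Lemma \ref{lem:zeros} applied for
all large $n$.  Hence $|b+\nu-b(s)|^2\geq|\nu|^2$, with equality at
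$s=0$.  Differentiating there gives
$\theta+\ip{\xi,X_0(w)+\sum_ju_jX_j}\geq0$.  As $u$ is arbitrary,
\begin{equation}\label{eqn:basic}
\ip{\xi,X_0(w)}\geq-\theta\qquad\text{and}\qquad
\ip{\xi,V}=0\ \text{ for all }V\in\mcG_0.
\end{equation}
If $X_0$ is constant, then $\mcC=\mcG_0$ and we are done.

Otherwise, let $\mcK$ be the set of polynomial vector fields $U$, of
smaller total degree than $X_0$, such that
\[
\ip{\xi,U(w)}\geq0\quad\text{whenever $(\theta,\xi)$ is a normal to $Z$ at $(t,w)$.}
\]
Both $\mcK$ and $\mcK'=\{aX_0+U : a\geq0,\ U\in\mcK\}$ are convex cones,
and $\mcG_0\subset\mcK$ by \eqref{eqn:basic}.

\smallskip
\noindent\emph{Claim.  Let $V$ be constant with $\pm V\in\mcK$, let
$Y\in\mcK'$, and suppose that $\ell=n(V,Y)\geq1$.  Then
$\ad^\ell V(Y)\in\mcK$.  If $\ell$ is odd, then also
$-\ad^\ell V(Y)\in\mcK$.}
\smallskip

Indeed, Lemma \ref{lem:normal} gives $Z+(0,\lambda V)=Z$ for all
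$\lambda\in\RR$.  So a normal $(\theta,\xi)$ at $(t,w)$ is also a normal at
$(t,w+\lambda V)$.  Writing $Y=aX_0+U$ with $a\geq0$ and $U\in\mcK$, we
obtain from \eqref{eqn:taylor} and \eqref{eqn:basic} that
\[
\sum_{i=0}^{\ell}\frac{\lambda^i}{i!}\ip{\xi,\ad^iV(Y)(w)}
=\ip{\xi,Y(w+\lambda V)}\geq-a\theta\qquad\text{for all }\lambda\in\RR.
\]
Divide by $|\lambda|^\ell$ and let $\lambda\to\pm\infty$.  This shows that
$\ip{\xi,\ad^\ell V(Y)(w)}$ is nonnegative, and is zero if $\ell$ is odd.
Since differentiation lowers the total degree, the claim is proved.

A commutator of order $0$ just returns $Y$.  So, starting from
$\mcG_0\subset\mcK$ and $X_0\in\mcK'$, the claim gives by induction
\[
\spn(\mcG_j^\od)\subset\mcK\qquad\text{and}\qquad\mcG_j\subset\mcK'
\qquad\text{for all }j\geq1.
\]
Thus $\mcC\subset\mcK'$.  A constant member $aX_0+U$ of $\mcK'$ has $a=0$,
because $U$ has smaller degree than $X_0$.  Therefore $\mcC\subset\mcK$,
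as required.
\end{proof}

\subsection{Strict Positivity}
\label{sec:positivity}

Since $p^n$ increases with $n$, in each part of Theorem \ref{thm:main}
we need only find one $N$ for which $p^N$ is positive.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The set $\mcD(0)$ is open and contained in $\mcC$, and
$O=z-\mcD(0)$ is an open neighborhood of $x$.  Fix $n>|x|$.  By
continuity of paths, $\PP_x\{x_t\in O,\ t<\tau_n\}>0$ for all small
$t>0$.  For each such $t$ there is then a point $w\in O$ with
$p^n_t(x,w)>0$, so that $(t,w)\notin Z$.  Since $z-w\in\mcC$, Lemma
\ref{lem:key} shows that $(t,z)\notin Z$.  That is, $p^N_t(x,z)>0$ for
some $N$.

(b) By (a), there are $t_1,t_2\in(0,T/2)$ and $N$ with
$p^N_{t_1}(x,y)>0$ and $p^N_{t_2}(y,z)>0$.  Because $y$ is an equilibrium
point, the constant path $\gamma\equiv y$ solves \eqref{eqn:ode} for some
$u$.  Lemma \ref{lem:zeros} therefore gives $p^N_s(x,y)>0$ for every
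$s\geq t_1$.  Now let $t\geq T$, and let $Q\subset B_N$ be a closed ball
centered at $y$.  By the Markov property,
\[
p^N_t(x,z')\geq\int_Qp^N_{t-t_2}(x,w)\,p^N_{t_2}(w,z')\,dw
\]
for almost every $z'\in B_N$, and hence for every $z'\in B_N$, as both
sides are continuous.  For $z'=z$ the integrand is continuous,
nonnegative, and positive at $w=y$.  Thus $p^N_t(x,z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
An invariant probability measure $\mu$ is a stationary distributional
solution of \eqref{eqn:forward}, so it has a smooth density $m$ by
H\"ormander's theorem.  Let $x\in\supp\mu$ and $z\in\mcD(x)$.  By Theorem
\ref{thm:main}~(a), there are $t$, $n$ and a closed ball $Q\subset B_n$
centered at $x$ on which $p^n_t(\,\cdot\,,z)>0$.  Invariance and
continuity give, as above,
\[
m(z)\geq\int_Qp^n_t(w,z)\,\mu(dw)>0.
\]
If there were two distinct invariant probability measures, the
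normalized positive and negative parts of their difference would be
invariant and mutually singular.  Take $x$ and $x'$ in their respective
supports.  Both densities would be positive on the nonempty open set
$\mcD(x)\cap\mcD(x')$, which is impossible.
\end{proof}

\section*{Appendix}

It remains to prove Lemma \ref{lem:zeros}.  As noted in the
Introduction, the argument goes back to \cite{SV} and was suggested in
this setting in \cite[Remark 4.28]{HM}.

\begin{proof}[Proof of Lemma \ref{lem:zeros}]
Choose an open ball $B$ with $\gamma([0,s])\subset B$ and
$\overline B\subset B_n$.  Let $\hat x$ solve
\[
d\hat x_\sigma=-X_0(\hat x_\sigma)\,d\sigma-\sum_{j=1}^rX_j\,dW^j_\sigma,
\qquad\hat x_0=\gamma(0),
\]
up to its exit time $\rho$ from $B$.  By It\^o's formula and
\eqref{eqn:forward}, the process
\[
M_\sigma=\exp\Big(-\int_0^\sigma(\dv X_0)(\hat x_{\sigma'})\,d\sigma'\Big)\,
p^n_{t-\sigma}(x,\hat x_\sigma),
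\]
stopped at $s\wedge\rho$, is a bounded martingale.  It is nonnegative and
$M_0=0$.  Hence $p^n_{t-s}(x,\hat x_s)=0$ almost surely on $\{\rho>s\}$.

Wiener measure has full support, so for each $\delta>0$ the event
\[
E_\delta=\Big\{\sup_{\sigma\leq s}\Big|\sum_{j=1}^r(W^j_\sigma-u_j\sigma)X_j\Big|<\delta\Big\}
\]
has positive probability.  Let $L$ be a Lipschitz constant for $X_0$ on
$\overline B$.  On $E_\delta$, Gronwall's inequality gives
$|\hat x_\sigma-\gamma(\sigma)|\leq\delta e^{Ls}$ for
$\sigma\leq s\wedge\rho$, and for small $\delta$ this forces $\rho>s$.  So
$p^n_{t-s}(x,\cdot\,)$ has a zero within distance $\delta e^{Ls}$ of
$\gamma(s)$ for every small $\delta$.  By continuity it vanishes at
$\gamma(s)$.
\end{proof}

\end{document}
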